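\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Zf}{Z_{\mathrm f}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\sfu}{\sigma_{\mathrm f}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\allowdisplaybreaks[1]

\begin{document}

\title[Salpeter's formula]{Salpeter's formula and the contact density of quantum Coulomb systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be the probability density of the separation of two nuclei in the Gibbs state of a Coulomb system, whose other particles may have arbitrary charges, masses and statistics. The contact value $P(0)$ governs the rate at which the two nuclei fuse. Salpeter's screening formula predicts $P(0)\approx G\Zf/Z$, where $G$ is the two-body Gamow factor and $Z$, $\Zf$ are the partition functions before and after the two nuclei are merged. We prove, at every temperature and coupling, that
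$$
1-\varepsilon\leq \frac{P(0)}{G\Zf/Z}\leq 1,
$$
with an explicit $\varepsilon$ which depends on the other particles only through the density of negative charge around the merged nucleus. The formula becomes exact in the limit of heavy nuclei, uniformly in the size of the system, for jellium and for neutral matter with fermionic electrons that contains a positive fraction of the merged species. Thus there is no dynamic screening correction at leading order. The proof rests on a substitute for Jensen's inequality for traces of products of noncommuting density matrices.
\end{abstract}

\maketitle

\section{Introduction}

In 1954 E.~Salpeter \cite{Sal} proposed the rule by which nuclear reaction rates in stars are corrected for the presence of the surrounding plasma. Consider the Schr\"odinger operator
\begin{align}\label{ham}
H=\sum_{j=1}^N\Big(-\frac{\Delta_j}{2m_j}+U_j(x_j)\Big)+\sum_{1\leq i<j\leq N}\frac{q_iq_j}{|x_i-x_j|},\qquad x_j\in\R^3,
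\end{align}
with confining potentials $U_j$, and suppose that the particles $1$ and $2$ are nuclei. Put $Z=\Tr e^{-\beta H}$, and let $P$ be the probability density of $x_1-x_2$ in the state $e^{-\beta H}/Z$. The rate of a slow nonresonant reaction with a large energy release is proportional to $P(0)$, see \cite{BS}. For two nuclei alone, the relevant quantity is Gamow's factor
\begin{align}\label{gamow}
G:=e^{-\beta h}(0,0),\qquad h:=-\frac{\Delta_r}{2\mu}+\frac{q_1q_2}{|r|},\qquad \mu:=\frac{m_1m_2}{m_1+m_2}.
\end{align}
It is a tunnelling probability, exponentially small in the parameter
\begin{align}\label{tau}
\tau:=3\big(\pi^2\beta\mu q_1^2q_2^2/2\big)^{1/3}.
\end{align}
Salpeter's rule, in the free energy form of DeWitt, Graboske and Cooper \cite{DGC}, says that the plasma multiplies the two-body rate by $e^{-\beta\Delta F}$. Here $\Delta F$ is the change of the excess free energy when the two nuclei are replaced by one nucleus of charge $q_1+q_2$ and mass $m_1+m_2$. If $\Zf$ denotes the partition function after this replacement, the ideal gas factors cancel and the rule becomes
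\begin{align}\label{salpeter}
P(0)\approx G\,\Zf/Z.
\end{align}
The usual argument for (\ref{salpeter}) lets the plasma adjust instantaneously to the positions of the two nuclei. But the pairs that tunnel have an energy of about $\tau/(3\beta)$, so for large $\tau$ they are much faster than the ions which are supposed to screen them. This leads to the following problem:\vspace{2mm}

\emph{Does Salpeter's formula follow from the many-body Schr\"odinger operator, or is there a dynamic correction to it?}\vspace{2mm}

The answer has long been disputed. Dynamic corrections comparable to the screening effect itself were proposed by Carraro, Sch\"afer and Koonin \cite{CSK}, and later by Shaviv and Shaviv \cite{SS} and by Mussack and D\"appen \cite{MD}. Gruzinov \cite{Gru} argued against them within classical statistical mechanics. Brown and Sawyer \cite{BS} found that they cancel in a formal weak coupling expansion of the quantum problem; see also \cite{BBGS,PC}. They pointed out that no controlled derivation was available for the separation of tunnelling from plasma correlations which is used at stronger coupling. In that regime there are the semiclassical computations of Jancovici and Alastuey \cite{Jan,AJ} for jellium, and simulations \cite{MP}. The closest rigorous result that we know of is due to Leggett and Baym \cite{LB}, who bounded the tunnelling probability from above in terms of the binding energy of the compound nucleus. We are not aware of any proof of (\ref{salpeter}), or of a matching lower bound, with an error that is uniform in the size of the system.\vspace{1mm}

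We work in the setting of \cite{BS}: the system is in thermal equilibrium, the two reacting nuclei are distinguishable from each other and from the remaining particles, and no approximation is made for the latter. Our main result (Theorem \ref{main}) gives
\begin{align}\label{intro}
1-28\,\beta^2\nu\,(\tau+5)\,\frac{q_1m_2^2+q_2m_1^2}{m_1m_2(m_1+m_2)}\ \leq\ \frac{P(0)}{G\Zf/Z}\ \leq\ 1,
\end{align}
where $\nu$ bounds the mean density of negative charge as seen from the merged nucleus (Definition \ref{nu}). The estimate is relative, although $P(0)$ is exponentially small. It requires neither weak coupling nor a classical plasma, and the electrons may be degenerate.\vspace{1mm}

For jellium, $\nu$ is the density of the background, so (\ref{intro}) is completely explicit and independent of $N$ (Corollary \ref{jellium}). For neutral matter made of nuclei and fermionic electrons, we show that the relative error in (\ref{salpeter}) is $O(\mu^{-1/15})$ at every fixed temperature and density, uniformly in $N$, provided that a fixed positive fraction of the particles are nuclei of the merged species (Theorem \ref{bulk}). As $\mu\to\infty$ one has $\tau\to\infty$, so this is the limit in which dynamic effects were expected to be strongest. We do not evaluate the thermodynamic quantity $\Zf/Z$, and we leave one question open:\vspace{2mm}

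\emph{Does Theorem \ref{bulk} remain uniform in $N$ if the plasma contains no nuclei of the merged species?}\vspace{2mm}

The proof of Theorem \ref{main} has two steps. First, the Feynman--Kac formula expresses $P(0)$ as an average, over the tunnelling paths of $x_1-x_2$, of the trace of a time-ordered exponential in the other variables. H\"older's inequality and the united atom inequality (compare \cite{LSi,LB}) bound this trace by $\Zf$. For a lower bound one would like to use Jensen's inequality, but fermions make the underlying measure signed. The second step therefore uses a trace inequality, Proposition \ref{trace}, which does not need a positive measure. It reduces the lower bound to a first moment, and this moment is controlled by Newton's theorem.

\section{Products of density matrices}

We write $\|\cdot\|_p$ for the Schatten norms, and we use H\"older's inequality for them without comment \cite{SiT}. We also need the case $p=4$ of the Clarkson--McCarthy inequality \cite{Mc},
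\begin{align}\label{clarkson}
\|B_1+B_2\|_4^4+\|B_1-B_2\|_4^4\leq 8\big(\|B_1\|_4^4+\|B_2\|_4^4\big).
\end{align}
A \emph{state} is an operator $\sigma\geq0$ of trace one, and $S(\sigma)=-\Tr\sigma\log\sigma$ is its entropy. Let $K$ be self-adjoint with $\Tr e^{-K}<\infty$ and with form domain $Q$. A state $\sigma=\sum_i\lambda_i|\psi_i\rangle\langle\psi_i|$ has \emph{finite energy} if $\sum_i\lambda_i\|\psi_i\|_Q^2<\infty$. Its entropy is then finite, and we put
$$
D(\sigma\|e^{-K}):=\Tr\sigma K-S(\sigma).
$$
By the Gibbs variational principle, $D(\sigma\|e^{-K})\geq-\log\Tr e^{-K}$.\vspace{1mm}

For commuting matrices, the next result holds with $1$ in place of $60$ by Jensen's inequality. For $n=2$ the same is true by the Golden--Thompson and Peierls--Bogoliubov inequalities. The multivariate Golden--Thompson inequality of Sutter, Berta and Tomamichel \cite{SBT} concerns norms of products with complex exponents, whereas we need the trace of the product itself, with a constant independent of $n$.

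\begin{Proposition}\label{trace}
Let $t_1,\dots,t_n>0$ with $\sum_kt_k=1$.\\
a) Let $\sigma$ be a state on a finite dimensional Hilbert space, and let $A_1,\dots,A_n$ be positive definite with $\Tr A_k\leq1$. Then
\begin{align}\label{jensen}
\re\Tr\big(A_n^{t_n}\cdots A_1^{t_1}\big)\geq 1-60\sum_{k=1}^nt_kD(\sigma\|A_k).
\end{align}
b) Let $K_1,\dots,K_n$ be self-adjoint operators on a separable Hilbert space with a common form domain $Q$, such that $\Tr e^{-tK_k}<\infty$ for all $t>0$ and $\Tr e^{-K_k}\leq1$. Then (\ref{jensen}) holds for $A_k=e^{-K_k}$ and every state $\sigma$ of finite energy.
\end{Proposition}

\begin{proof}
a) By continuity we may assume that $\sigma$ is invertible. Divide $[0,1]$ into consecutive intervals of lengths $t_1,\dots,t_n$, let $A(t)=A_k$ on the $k$-th of them, and put $d(t):=D(\sigma\|A(t))\geq0$. For $I=[t_0,t_0+s]\subset[0,1]$ let $U_I=U(s)$, where
$$
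U'(s)=\big(\log A(t_0+s)\big)U(s),\qquad U(0)=1.
$$
This is a product of powers of the $A_k$ whose exponents add up to $s$. Hence $\|U_I\|_{1/s}\leq1$, and
$$
\alpha(I):=1-\re\Tr(U_I\sigma^{1-s})\in[0,2].
$$
We have to prove $\alpha([0,1])\leq60\int_0^1d(t)\,dt$.\vspace{1mm}

\emph{Step 1: Reduction to short intervals.} Put $E_I:=U_I-\sigma^s$. If $a,a'\geq0$ and $a+a'=1/2-s$, then $\|\sigma^aU_I\sigma^{a'}\|_2\leq1$, and expanding the square gives
\begin{align}\label{two}
\|\sigma^aE_I\sigma^{a'}\|_2^2=\|\sigma^aU_I\sigma^{a'}-\sigma^{1/2}\|_2^2\leq2\alpha(I).
\end{align}
Let $J$ be an interval of length $s'$ which starts where $I$ ends, and assume $s,s'\leq1/2$. From $U_{I\cup J}=(\sigma^{s'}+E_J)(\sigma^s+E_I)$ we get
$$
\alpha(I\cup J)=\alpha(I)+\alpha(J)-\re\Tr\big(\sigma^{1/2-s'}E_JE_I\sigma^{1/2-s}\big)\leq\big(\sqrt{\alpha(I)}+\sqrt{\alpha(J)}\big)^2,
$$
by (\ref{two}). If $I_1,\dots,I_4$ are the four quarters of $[0,1]$, it follows that
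$$
\alpha([0,1])\leq\Big(\sum_{i=1}^4\sqrt{\alpha(I_i)}\Big)^2\leq4\sum_{i=1}^4\alpha(I_i).
$$
It therefore suffices to show that
\begin{align}\label{quarter}
\alpha([t_0,t_0+1/4])\leq15d_*,\qquad d_*:=\int_{t_0}^{t_0+1/4}d(t)\,dt.
\end{align}

\emph{Step 2: A differential inequality.} Fix $t_0$, and let $I=[t_0,t_0+s]$ with $0\leq s\leq1/4$. We abbreviate $\alpha=\alpha(I)$, $A=A(t_0+s)$ and $d=d(t_0+s)$. On the space of matrices with the Hilbert--Schmidt scalar product, consider the self-adjoint operator
$$
\mathcal L B:=-(\log A)B+B\log\sigma,
$$
for which $e^{-\mathcal L/2}B=A^{1/2}B\sigma^{-1/2}$. Put $\Omega:=\sigma^{1/2}$ and $\xi:=U_I\sigma^{1/2-s}-\Omega$. Then
$$
\langle\Omega,\mathcal L\Omega\rangle=d,\qquad \alpha=-\re\langle\Omega,\xi\rangle,\qquad \xi'=-\mathcal L(\Omega+\xi),
$$
the last identity holding for all but finitely many $s$. The mixed terms cancel in the following derivative:
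$$
\Big(\alpha+\frac12\|\xi\|_2^2\Big)'=\re\big\langle\Omega-\xi,\mathcal L(\Omega+\xi)\big\rangle=d-\langle\xi,\mathcal L\xi\rangle.
$$
For real $x$ one has $-x\leq\frac2e\,e^{-x/2}\leq\frac34e^{-x/2}$. With $B:=\xi\sigma^{-1/4}=E_I\sigma^{1/4-s}$ we obtain
\begin{align}\label{diff}
\Big(\alpha+\frac12\|\xi\|_2^2\Big)'\leq d+\frac34\Tr\big(A^{1/2}BB^*\big).
\end{align}

\emph{Step 3: Closing the estimate.} The matrices $B_1=U_I\sigma^{1/4-s}$ and $B_2=\sigma^{1/4}$ have $4$-norm at most one, and
$$
\|B_1+B_2\|_4\geq\re\Tr\big((B_1+B_2)\sigma^{3/4}\big)=2-\alpha\geq0.
$$
Since $B=B_1-B_2$, inequality (\ref{clarkson}) gives $\|B\|_4^4\leq16-(2-\alpha)^4\leq32\alpha$. Jensen's inequality for the spectral measure of $\mathcal L$ in the unit vector $\Omega$ gives
$$
\|A^{1/2}-\sigma^{1/2}\|_2^2\leq2-2\langle\Omega,e^{-\mathcal L/2}\Omega\rangle\leq2-2e^{-d/2}\leq d.
$$
Together with (\ref{two}), these two bounds imply
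$$
\Tr\big(A^{1/2}BB^*\big)\leq\|\sigma^{1/4}B\|_2^2+\|A^{1/2}-\sigma^{1/2}\|_2\|B\|_4^2\leq2\alpha+\sqrt{32\alpha d}.
$$
Let $\alpha_*$ be the maximum of $\alpha$ over $0\leq s\leq1/4$. Both $\alpha$ and $\xi$ vanish at $s=0$. Integrating (\ref{diff}) and using the Cauchy--Schwarz inequality, we find
$$
\alpha_*\leq d_*+\frac38\alpha_*+\frac{3}{\sqrt2}\sqrt{\alpha_*d_*}\leq d_*+\frac38\alpha_*+\frac5{16}\alpha_*+\frac{18}5d_*.
$$
Thus $\alpha_*\leq\frac{368}{25}d_*\leq15d_*$, which proves (\ref{quarter}).\vspace{1mm}

b) The form norms of the $K_k$ are equivalent by the closed graph theorem. Suppose first that $\sigma$ has finite rank. Choose increasing finite dimensional subspaces $Q_l\subset Q$ which contain the range of $\sigma$ and whose union is dense in $Q$. Let $K_{k,l}$ be the operator on $Q_l$ obtained by restricting the form of $K_k$. The min-max principle gives $\Tr e^{-tK_{k,l}}\leq\Tr e^{-tK_k}$, so a) applies to the matrices $e^{-K_{k,l}}$. The right hand side of (\ref{jensen}) does not depend on $l$.

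Extend $e^{-tK_{k,l}}$ by zero on $Q_l^\perp$. By monotone convergence of forms \cite{SiF}, it converges strongly to $e^{-tK_k}$. The traces converge by Fatou's lemma and the preceding bound. Hence the convergence holds in trace norm, by Gr\"umm's theorem \cite[Chapter 2]{SiT}, and (\ref{jensen}) passes to the limit. A general $\sigma$ is approximated by its normalized spectral truncations, along which the energies and the entropy converge.
\end{proof}

\section{Contact densities of Coulomb systems}

We use atomic units and fix $\beta>0$. In (\ref{ham}), let $N\geq2$, $m_j>0$ and $q_j\in\R$, with $q_1,q_2>0$. The particles $3,\dots,N$ are called \emph{spectators}. They may carry spin, and any group of identical spectators may consist of bosons, fermions or distinguishable particles. We denote their Hilbert space by $\mathscr H'$ and their Hamiltonian, which collects the terms of (\ref{ham}) with indices $\geq3$, by $H'$. The operator $H$ acts in $L^2(\R^6)\otimes\mathscr H'$.\vspace{2mm}

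\emph{Throughout, the $U_j$ are continuous with $c|x|^2-C\leq U_j(x)\leq C|x|^2+C$ for some $c,C>0$, and}
\begin{align}\label{phi}
U_1=q_1\varphi,\qquad U_2=q_2\varphi,\qquad \Delta\varphi\leq4\pi b
\end{align}
\emph{in the sense of distributions, for some function $\varphi$ and some constant $b\geq0$.}\vspace{2mm}

The constants $c,C$ will not enter our results. Two examples are the potential $\varphi(x)=\frac{2\pi}3b|x|^2$ of a uniform background with charge density $-b$, and the soft wall $\varphi=\operatorname{dist}(\cdot,\Lambda)^2$ around a bounded set $\Lambda$. In the second case $\varphi-|x|^2$ is concave, so one can take $b=3/(2\pi)$. All operators are defined as form sums. Since Coulomb potentials are infinitesimally form bounded, $H$ has the form domain of a harmonic oscillator, and $e^{-tH}$ is of trace class for all $t>0$.\vspace{1mm}

Put $q:=q_1+q_2$ and $M:=m_1+m_2$. Let $X$ be the centre of mass of the pair and let $r=x_1-x_2$, so that
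$$
x_i=X+a_ir,\qquad a_1:=m_2/M,\qquad a_2:=-m_1/M.
$$
With $h$ as in (\ref{gamow}) we have $H=h+K(r)$, where
$$
K(r):=-\frac{\Delta_X}{2M}+H'+\sum_{i=1}^2q_i\Phi(X+a_ir),\qquad \Phi(x):=\varphi(x)+\sum_{j\geq3}\frac{q_j}{|x-x_j|}.
$$
For fixed $r$ we regard $K(r)$ as an operator in $\mathscr K:=L^2(\R^3)\otimes\mathscr H'$. Its form domain is independent of $r$, and its semigroup is of trace class. The \emph{fused system} is given by
$$
\Hf:=K(0),\qquad \Zf:=\Tr e^{-\beta\Hf},\qquad \sfu:=e^{-\beta\Hf}/\Zf.
$$

The following is the united atom inequality at positive temperature. The concavity argument is the one used for ground state energies in \cite{LSi}.

\begin{Lemma}\label{united}
For all $r\in\R^3$ one has $\Tr e^{-\beta K(r)}\leq\Zf$.
\end{Lemma}

\begin{proof}
We have $K(r)=\sum_{i=1}^2(q_i/q)K_i$ with $K_i:=-\Delta_X/(2M)+H'+q\Phi(X+a_ir)$. A translation of the variable $X$ shows that $K_i$ is unitarily equivalent to $\Hf$. For a normalized eigenvector $\psi$ of $K(r)$, convexity gives
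$$
e^{-\beta\langle\psi,K(r)\psi\rangle}\leq\sum_{i=1}^2\frac{q_i}q\,e^{-\beta\langle\psi,K_i\psi\rangle}\leq\sum_{i=1}^2\frac{q_i}q\,\langle\psi,e^{-\beta K_i}\psi\rangle.
$$
Now sum over an orthonormal basis of eigenvectors.
\end{proof}

Let $\E_0$ be the expectation for the Brownian bridge $\omega:[0,\beta]\to\R^3$ from $0$ to $0$ associated with $\Delta/(2\mu)$. By the Feynman--Kac formula,
$$
G=\Big(\frac{\mu}{2\pi\beta}\Big)^{3/2}g,\qquad g:=\E_0\exp\Big(-\int_0^\beta\frac{q_1q_2}{|\omega(t)|}\,dt\Big).
$$
The law of the \emph{tunnelling path} is the rotation invariant probability measure with expectation
$$
\E[\,\cdot\,]:=g^{-1}\,\E_0\Big[\,\cdot\,\exp\Big(-\int_0^\beta\frac{q_1q_2}{|\omega(t)|}\,dt\Big)\Big].
$$

\begin{Lemma}\label{size}
With $\tau$ as in (\ref{tau}), one has $\displaystyle\E\int_0^\beta|\omega(t)|^2dt\leq\frac{2\beta^2}{9\mu}(\tau+5)$.
\end{Lemma}

\begin{proof}
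The repulsive Coulomb scattering state of momentum $k$ has squared modulus $y/(e^y-1)$ at the origin, where $y=2\pi\mu q_1q_2/|k|$; see \cite{LL}. The eigenfunction expansion of $e^{-\beta h}$ thus gives the classical formula
$$
g=\frac2{\sqrt\pi}\int_0^\infty\sqrt x\,e^{-x}\frac{y(x)}{e^{y(x)}-1}\,dx,\qquad y(x)=2(\tau/3)^{3/2}x^{-1/2}.
$$
For $x\geq\tau/3$ we have $y/(e^y-1)\geq e^{-y}\geq e^{-2\tau/3}$. Restricting the integral to these $x$ and shifting the variable by $\tau/3$, we get $g\geq e^{-\tau}$.

The covariance operator of each component of the bridge has the eigenvalues $\beta^2/(\mu\pi^2j^2)$, $j\geq1$. For $J:=\frac{9\mu}{2\beta^2}\int_0^\beta|\omega(t)|^2dt$ this gives
$$
\E_0e^J=\prod_{j\geq1}\Big(1-\frac9{\pi^2j^2}\Big)^{-3/2}=\Big(\frac3{\sin3}\Big)^{3/2}\leq e^5.
$$
Hence $\E J\leq\log\E e^J\leq\log(g^{-1}\E_0e^J)\leq\tau+5$.
\end{proof}

We next express the contact density as an average over tunnelling paths.

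\begin{Lemma}\label{fk}
For every continuous $\omega:[0,\beta]\to\R^3$, the numbers
$$
\Theta_n(\omega):=\Tr_{\mathscr K}\big(e^{-\frac\beta nK(r_1)}\cdots e^{-\frac\beta nK(r_n)}\big),\qquad r_k:=\omega(k\beta/n),
$$
are real and converge to a limit $\Theta(\omega)$. The density $P$ has a continuous version, and
$$
Z\,P(0)=G\,\E\,\Theta(\omega).
$$
\end{Lemma}

\begin{proof}
Write $Y=(X,x_3,\dots,x_N)$, and let $V(r,Y)$ be the potential of $K(r)$. The negative parts of all our potentials are in the Kato class, and the positive parts are locally in that class. So the corresponding semigroups on scalar functions without symmetry have continuous kernels, given by the Feynman--Kac formula for Brownian bridges \cite{SiS,BHL}.

Let $p(Y,Y')$ be the free heat kernel at time $\beta$ for the masses $M,m_3,\dots,m_N$, and let $\E_{Y,Y'}$ be the expectation for the associated bridge $\eta$. The projection onto $\mathscr H'$ is a real linear combination of permutations $\varpi$ of the spectators. Taking the trace over the spins, we obtain real constants $c_\varpi$ for which
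\begin{align}\label{theta}
\Theta(\omega):=\sum_\varpi c_\varpi\int p(Y,\varpi Y)\,\E_{Y,\varpi Y}\exp\Big(-\int_0^\beta V(\omega(t),\eta(t))\,dt\Big)dY
\end{align}
satisfies $\Theta(\omega_n)=\Theta_n(\omega)$. Here $\omega_n$ is the step function which equals $r_k$ on $((k-1)\beta/n,k\beta/n]$. We show that (\ref{theta}) converges absolutely for bounded measurable $\omega$, and is continuous under uniform convergence.

Each Coulomb term in $V(\omega(t),\eta(t))$ is a multiple of $|B(t)-\gamma(t)|^{-1}$, where $B$ is a three dimensional Brownian bridge from $0$ to $0$, with a variance fixed by the masses, and $\gamma$ is a deterministic path. A Brownian motion $W$ in $\R^3$ satisfies $\sup_y\mathsf E|W(t)-y|^{-1}\leq Ct^{-1/2}$; see for instance \cite[Section 4]{Gun}. On each half of $[0,\beta]$, the law of $B$ has a bounded density with respect to that of $W$ or of its time reversal. Khasminskii's lemma \cite{SiS}, applied to $(t,W(t))$, therefore gives
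$$
\sup_\gamma\mathsf E\exp\Big(a\int_0^\beta\frac{dt}{|B(t)-\gamma(t)|}\Big)<\infty\quad\text{for all $a>0$}.
$$
The remaining terms of $V$ are bounded from below by $c|\eta(t)|^2-C$. By H\"older's inequality and Mehler's formula,
\begin{align}\label{dom}
p(Y,Y')\,\E_{Y,Y'}\exp\Big(-a\int_0^\beta V(\omega(t),\eta(t))\,dt\Big)\leq Ce^{-c|Y|^2},\qquad a=1,2,
\end{align}
uniformly in $Y'$ and for $\omega$ in a uniformly bounded set.

Now let $\omega_n\to\omega$ uniformly. The time integrals of the continuous part of $V$ converge for every path $\eta$. For a Coulomb term and $0<t<\beta$, the expectation of
$$
\big||B(t)-\gamma_n(t)|^{-1}-|B(t)-\gamma(t)|^{-1}\big|
$$
tends to zero and is at most $C\min(t,\beta-t)^{-1/2}$. So the exponentials in (\ref{theta}) converge in probability. They are uniformly integrable by (\ref{dom}) with $a=2$, and (\ref{dom}) with $a=1$ allows us to pass to the limit in the $Y$-integral. Hence $\Theta(\omega_n)\to\Theta(\omega)$.

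Finally, the change of variables $(x_1,x_2)\mapsto(r,X)$ preserves Lebesgue measure, so
$$
Z\,P(r)=\sum_\varpi c_\varpi\int e^{-\beta H}\big((r,Y),(r,\varpi Y)\big)\,dY.
$$
The proof of (\ref{dom}) also bounds this kernel by $Ce^{-c|Y|^2}$, and thus $P$ is continuous. At $r=0$, the Feynman--Kac formula and Fubini's theorem give the asserted identity.
\end{proof}

The error in Salpeter's formula will be measured by the following quantities.

\begin{Definition}\label{nu}
Let $w_s(x):=(|x|^{-1}-s^{-1})_+$ for $s>0$, and $w_0:=0$. For a state $\sigma$ of finite energy on $\mathscr K$, put
$$
u_\sigma(s):=\frac{2\pi}3bs^2+\sum_{j:\,q_j<0}|q_j|\,\Tr\big(\sigma\,w_s(x_j-X)\big),\qquad s\geq0.
$$
Furthermore, let $f_j$ be the probability density of $x_j-X$ in the state $\sfu$, and put
$$
\nu:=b+\Big\|\sum_{j:\,q_j<0}|q_j|f_j\Big\|_{L^\infty(\R^3)}.
$$
\end{Definition}

The function $u_\sigma$ is finite and continuous, by Hardy's inequality and dominated convergence. The number $\nu$ is finite by (\ref{dom}). Since $\int w_s\,dx=\frac{2\pi}3s^2$, we have
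\begin{align}\label{unu}
u_{\sfu}(s)\leq\frac{2\pi}3\nu s^2.
\end{align}

We can now state the main result.

\begin{Theorem}\label{main}
Let $F:=P(0)Z/(G\Zf)$.\\
a) For every state $\sigma$ of finite energy on $\mathscr K$ one has
$$
1-60\Big(D(\sigma\|\sfu)+\sum_{i=1}^2q_i\,\E\int_0^\beta u_\sigma\big(|a_i\omega(t)|\big)\,dt\Big)\leq F\leq1.
$$
b) In particular,
$$
1-28\,\beta^2\nu\,(\tau+5)\,\frac{q_1m_2^2+q_2m_1^2}{m_1m_2(m_1+m_2)}\leq F\leq1.
$$
\end{Theorem}

\begin{proof}
a) By Lemma \ref{fk} we have $F=\E\,\Theta(\omega)/\Zf$. Put $A(r):=e^{-\beta K(r)}/\Zf$. Then $\Tr A(r)\leq1$ by Lemma \ref{united}, and
$$
\Theta_n(\omega)/\Zf=\Tr\big(A(r_1)^{1/n}\cdots A(r_n)^{1/n}\big).
$$
H\"older's inequality gives $|\Theta_n|\leq\Zf$. Hence $|\Theta|\leq\Zf$ and $F\leq1$.

For the lower bound, Proposition \ref{trace} b) gives
\begin{align}\label{lower}
\frac{\Theta_n(\omega)}{\Zf}\geq1-\frac{60}n\sum_{k=1}^nD\big(\sigma\|A(r_k)\big),
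\end{align}
where
\begin{align}\label{relent}
D\big(\sigma\|A(r)\big)=D(\sigma\|\sfu)+\beta\sum_{i=1}^2q_i\Tr\Big(\sigma\big(\Phi(X+a_ir)-\Phi(X)\big)\Big).
\end{align}
We average over rotations. By (\ref{phi}), the function $\varphi(x)-\frac{2\pi}3b|x|^2$ is superharmonic, so the mean of $\varphi(X+y)-\varphi(X)$ over the sphere $|y|=s$ is at most $\frac{2\pi}3bs^2$. By Newton's theorem, the mean of $|x+y|^{-1}-|x|^{-1}$ over this sphere equals $-w_s(x)$. Spectators of positive charge thus contribute with a favourable sign and may be dropped. With $dO$ the normalized Haar measure of $\mathrm{SO}(3)$, identity (\ref{relent}) yields
$$
\int D\big(\sigma\|A(Or)\big)\,dO\leq D(\sigma\|\sfu)+\beta\sum_{i=1}^2q_i\,u_\sigma(|a_ir|).
$$
Apply (\ref{lower}) to the path $O\omega$, integrate over $O$, and let $n\to\infty$. On the left we use dominated convergence, and on the right we have Riemann sums of a continuous function. We obtain
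$$
\int\frac{\Theta(O\omega)}{\Zf}\,dO\geq1-60\Big(D(\sigma\|\sfu)+\sum_{i=1}^2q_i\int_0^\beta u_\sigma\big(|a_i\omega(t)|\big)\,dt\Big).
$$
The law of the tunnelling path is rotation invariant, so taking $\E$ proves the claim.\vspace{1mm}

b) Take $\sigma=\sfu$. By (\ref{unu}) and Lemma \ref{size},
$$
1-F\leq60\cdot\frac{2\pi}3\,\nu\,(q_1a_1^2+q_2a_2^2)\cdot\frac{2\beta^2}{9\mu}(\tau+5).
$$
It remains to insert the values of $a_1,a_2,\mu$ and to note that $80\pi/9<28$.
\end{proof}

If the negative charge is a rigid background, the spectators do not appear in the error at all.

\begin{Corollary}\label{jellium}
Assume that $q_j>0$ and $U_j(x)=\frac{2\pi}3bq_j|x|^2$ for all $j$, with $b>0$. Then Theorem \ref{main} b) holds with $\nu=b$, for every $N$ and all statistics of the spectators. If moreover $q_1=q_2$ and $m_1=m_2$, then with the plasma frequency $\omega_{\mathrm p}:=(4\pi bq_1/m_1)^{1/2}$,
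$$
1-\frac7\pi(\beta\omega_{\mathrm p})^2(\tau+5)\leq F\leq1.
$$
\end{Corollary}

\begin{Remark}
1. The constant $60$ in Theorem \ref{main} a) cannot be replaced by a number smaller than one. Indeed, take $N=2$ and $q_1/m_1=q_2/m_2$ in Corollary \ref{jellium}. Then $K(r)=\Hf+cb|r|^2$ with $c=\frac{2\pi}3\sum_iq_ia_i^2$, so that, as $b\to0$,
$$
F=\E\exp\Big(-cb\int_0^\beta|\omega|^2dt\Big)=1-cb\,\E\int_0^\beta|\omega|^2dt+O(b^2).
$$
For the one-component plasma, $(\beta\omega_{\mathrm p})^2\tau$ is also the order of the leading correction computed in \cite{Jan,AJ}.\vspace{1mm}

2. For two protons at the centre of the Sun one has $\beta\approx0.02$, $m_1=m_2\approx1836$ and $\tau\approx13.5$. Theorem \ref{main} b) then gives $1-F\leq1.2\cdot10^{-4}\,\nu$. The mean electron density there is about $9$. A computation with independent electrons suggests that $\nu$ is about twice this value, although we do not prove this. Even five times the mean density would limit the error to about $0.5\%$, whereas the screening effect is about $5\%$ \cite{BS}.
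\end{Remark}

\section{Application to bulk matter}

We now let the negative charges be electrons, that is, fermions of spin $1/2$ with $m_j=1$ and $q_j=-1$. All other particles are distinguishable spinless nuclei with $m_j\geq1$ and $1\leq q_j\leq z$, and we assume $\sum_jq_j=0$. Given a density $\varrho>0$, put
$$
\Lambda:=[-R,R]^3,\qquad 8R^3=N/\varrho,\qquad \varphi:=\operatorname{dist}(\cdot,\Lambda)^2,\qquad U_j:=|q_j|\varphi,
$$
so that $b=3/(2\pi)$. Let $L\geq1$ be the number of nuclei of charge $q$ and mass $M$ in the fused system.

\begin{Theorem}\label{bulk}
There is a constant $C$, depending only on $\beta$, $\varrho$ and $z$, such that
$$
1-C\,\frac NL\,\mu^{-1/15}\leq\frac{P(0)}{G\Zf/Z}\leq1.
$$
\end{Theorem}

In this section $C$ denotes constants which depend only on $\beta,\varrho,z$. We work in the fused system and write $\langle\,\cdot\,\rangle=\Tr(\sfu\,\cdot\,)$. The index $j$ runs over the electrons, and $T_{\mathrm e}$ is their kinetic energy. The index $k$ runs over the nuclei, which have positions $X_k$, masses $M_k\geq1$ and charges in $[1,z']$, where $z':=2z$. Let $d_k$ be the distance from $X_k$ to the nearest other nucleus, let $\mathfrak d(x):=\min_k|x-X_k|$, and let $V_{\mathrm C}$ be the total Coulomb energy. A minimum over the empty set is $\infty$.

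We use two results from the theory of stability of matter \cite[Chapters 4 and 5]{LSe}. The first is the Lieb--Thirring inequality: for all $W\geq0$ and $a>0$,
\begin{align}\label{lt}
\sum_jW(x_j)\leq aT_{\mathrm e}+Ca^{-3/2}\int_{\R^3}W^{5/2}dx.
\end{align}
The second is Baxter's electrostatic inequality in the form given by Lieb and Yau: if all nuclei have the same charge $z'$, then
\begin{align}\label{baxter}
V_{\mathrm C}\geq-(2z'+1)\sum_j\frac1{\mathfrak d(x_j)}+\frac{z'^2}4\sum_k\frac1{d_k}.
\end{align}

\begin{Lemma}\label{apriori}
One has $\big\langle T_{\mathrm e}+\sum_kd_k^{-1}\big\rangle\leq CN$.
\end{Lemma}

\begin{proof}
The function $V_{\mathrm C}$ is affine in each nuclear charge. It is therefore the expectation of the Coulomb energy with independent random nuclear charges in $\{0,z'\}$ which have the given means. A nucleus and its nearest neighbour both receive the charge $z'$ with probability at least $z'^{-2}$, and removing nuclei can only increase $\mathfrak d$. So (\ref{baxter}) gives
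$$
V_{\mathrm C}\geq-(2z'+1)\sum_j\frac1{\mathfrak d(x_j)}+\frac14\sum_k\frac1{d_k}\geq-\frac14T_{\mathrm e}-CN+\frac14\sum_k\frac1{d_k}.
$$
In the second step we used (\ref{lt}) with $W=(2z'+1)(\mathfrak d^{-1}-1)_+$, for which $\int W^{5/2}dx\leq CN$. Let $H_0:=\Hf-V_{\mathrm C}-\frac12T_{\mathrm e}$. Then $\Hf\geq H_0+\frac14(T_{\mathrm e}+\sum_kd_k^{-1})-CN$, and the Gibbs variational principle for $H_0$ yields
\begin{align}\label{gibbs}
\frac\beta4\Big\langle T_{\mathrm e}+\sum_kd_k^{-1}\Big\rangle\leq\log\Tr e^{-\beta H_0}-\log\Zf+CN.
\end{align}

The operator $H_0$ describes independent particles. By the Golden--Thompson inequality, a particle of mass $m$ has a partition function of at most $Cm^{3/2}\int e^{-\beta\varphi}dx\leq CNm^{3/2}$. By antisymmetry, the $N_{\mathrm e}$ electrons contribute at most $(CN)^{N_{\mathrm e}}/N_{\mathrm e}!\leq e^{CN}$. Hence
\begin{align}\label{zup}
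\log\Tr e^{-\beta H_0}\leq\sum_k\log\big(NM_k^{3/2}\big)+CN.
\end{align}

To bound $\Zf$ from below, let $f(x):=R^{-3/2}\prod_{i=1}^3\cos\big(\pi x^{(i)}/(2R)\big)$ on $\Lambda$, and $f:=0$ elsewhere. The functions $f(x)e^{ip\cdot x}$ with $p\in(2\pi/R)\mathbb Z^3$ are orthonormal, and all of them have the density $f^2$. Order them by increasing $|p|$. Each of the first $l$ functions then has Dirichlet integral at most $Cl^{2/3}R^{-2}\leq C(l/N)^{2/3}$.

We use a product state. The electrons form the Slater determinant of the first $N_{\mathrm e}$ functions, with a fixed spin. The $k$-th nucleus is in the uniform mixture of the first $\lceil NM_k^{3/2}\rceil$ functions. This state has kinetic energy at most $CN$, no wall energy, and entropy at least $\sum_k\log(NM_k^{3/2})$. Its Coulomb energy is nonpositive. Indeed, the exchange terms are nonpositive. The direct terms equal $\iint f(x)^2f(y)^2|x-y|^{-1}dx\,dy$ times the sum of the products of the charges over all pairs, and this sum is negative by neutrality. Therefore
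$$
\log\Zf\geq\sum_k\log\big(NM_k^{3/2}\big)-CN.
$$
Combining this with (\ref{gibbs}) and (\ref{zup}) proves the lemma.
\end{proof}

Lemma \ref{apriori} does not bound $\nu$, as it leaves room for rare dense clusters of particles. We remove these by choosing a suitable state $\sigma$ in Theorem \ref{main} a).

\begin{proof}[Proof of Theorem \ref{bulk}]
Put $\lambda:=N/L\geq1$ and $\delta:=\mu^{-1/3}$. Note that $\delta\leq2^{1/3}$, since $\mu\geq1/2$. Let $X_1=X,X_2,\dots,X_L$ be the nuclei of charge $q$ and mass $M$. For $k\leq L$, let $\ell_k\geq d_k$ be the distance from $X_k$ to the nearest other one of these. The state $\sfu$ is invariant under permutations of $X_1,\dots,X_L$. So Lemma \ref{apriori} gives $\langle\ell_1^{-1}\rangle\leq C\lambda$, and
$$
p:=\big\langle1_{\{\ell_1<2\delta\}}\big\rangle\leq C\lambda\delta.
$$
We may assume $p\leq1/2$. Otherwise $\lambda\delta^{1/5}$ is bounded from below, and the claim follows from $0\leq F\leq1$.\vspace{1mm}

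\emph{Step 1: Isolating the fused nucleus.} Define
$$
\vartheta:=\frac\pi2\min\big(1,(\ell_1/\delta-1)_+\big),\qquad \chi_1:=\sin\vartheta,\qquad \chi_2:=\cos\vartheta.
$$
Put $p_i:=\langle\chi_i^2\rangle$ and $\sigma_i:=\chi_i\sfu\chi_i/p_i$, omitting $i=2$ if $p_2=0$. These states have finite energy, and $p_2\leq p\leq1/2$. The IMS localization formula and the bound $|\nabla\ell_1|^2\leq2$ give
$$
\sum_ip_i\Tr\sigma_i\Hf=\langle\Hf\rangle+\frac{\langle|\nabla\vartheta|^2\rangle}{2M}\leq\langle\Hf\rangle+\frac{\pi^2p}{4M\delta^2}.
$$
The state $\sum_ip_i\sigma_i$ is the average of the two unitary conjugates $e^{\pm \mathrm i\vartheta}\sfu e^{\mp \mathrm i\vartheta}$. By concavity of the entropy and the standard upper bound for the entropy of a mixture,
$$
S(\sfu)\leq S\Big(\sum_ip_i\sigma_i\Big)\leq\sum_ip_iS(\sigma_i)-\sum_ip_i\log p_i\leq\sum_ip_iS(\sigma_i)+2\sqrt p.
$$
These two estimates show that $\sum_ip_iD(\sigma_i\|\sfu)\leq2\sqrt p+Cp/(M\delta^2)$. Both relative entropies are nonnegative, $p_1\geq1/2$, and $M\geq\mu=\delta^{-3}$. Hence
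\begin{align}\label{cost}
D(\sigma_1\|\sfu)\leq C\big(\sqrt{\lambda\delta}+\lambda\delta^2\big)\leq C\lambda\delta^{1/5}.
\end{align}

\emph{Step 2: Electrons near an isolated nucleus.} For $s>0$ let
$$
W(x):=\sum_{k\leq L}1_{\{\ell_k\geq\delta\}}\,w_s(x-X_k).
$$
Since $\chi_1$ vanishes for $\ell_1\leq\delta$, permutation invariance gives
$$
\sum_j\Tr\big(\sigma_1w_s(x_j-X)\big)\leq\frac2L\Big\langle\sum_jW(x_j)\Big\rangle.
$$
The nuclei which contribute to $W$ have mutual distances at least $\delta$. So at most $(1+2s/\delta)^3$ of the summands are nonzero at any point. As $\int w_s^{5/2}dx\leq8\pi s^{1/2}$, we get
$$
\int W^{5/2}dx\leq CL\,s^{1/2}(1+s/\delta)^{9/2}=CL\,a^{5/2},\qquad a:=s^{1/5}(1+s/\delta)^{9/5}.
$$
Apply (\ref{lt}) with this $a$, for fixed positions of the nuclei. By Lemma \ref{apriori} we obtain $\langle\sum_jW(x_j)\rangle\leq CNa$. Since $a\leq\delta^{1/5}(1+s/\delta)^2$, it follows that
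\begin{align}\label{ubulk}
u_{\sigma_1}(s)\leq s^2+C\lambda\delta^{1/5}\big(1+s^2/\delta^2\big).
\end{align}

\emph{Step 3: Conclusion.} We have $\tau+5\leq C\mu^{1/3}$, so Lemma \ref{size} gives $\E\int_0^\beta|\omega|^2dt\leq C\delta^2$. Insert this bound, (\ref{cost}) and (\ref{ubulk}) into Theorem \ref{main} a) with $\sigma=\sigma_1$, and use $|a_i|\leq1$. The result is
$$
0\leq1-F\leq C\lambda\delta^{1/5}=C\,\frac NL\,\mu^{-1/15},
$$
as claimed.
\end{proof}

\end{document}
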